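\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{Lifts, the fractional chromatic number and Hall ratio close to $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The \emph{Hall ratio} $\rho(G)$ is the largest ratio between the order and the independence number of a subgraph of $G$.
Dvo\v{r}\'ak, Ossona de Mendez and Wu showed that graphs of Hall ratio at most $18$ can have arbitrarily large fractional chromatic number $\chi_f$, and asked how far apart the two parameters can be on $n$ vertices. We prove two sharp results.
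\begin{itemize}
\item For every $\eps>0$, there are $n$-vertex graphs of Hall ratio at most $2+\eps$ and fractional chromatic number $\Omega(\log n)$. Neither the constant $2$ nor the order of magnitude can be improved.
\item The maximum of $\chi_f(G)/\rho(G)$ over $n$-vertex graphs is $(1+o(1))\ln n$.
\end{itemize}
The first result rests on towers of graph lifts in which all sets of small density induce sparse subgraphs.
\end{abstract}

\section{Introduction}

A graph whose independent sets are all small needs many colors, and the same is true when the size of a set is measured using vertex weights. The best lower bound on the chromatic number $\chi(G)$ that arises in this way is the \emph{fractional chromatic number}
$$\chi_f(G)=\max_w \frac{w(V(G))}{\alpha_w(G)}.$$
Here $w$ ranges over the non-negative weight functions on $V(G)$ other than the zero function, and $\alpha_w(G)$ is the largest weight of an independent set. Allowing only the weights $0$ and $1$ gives the \emph{Hall ratio}
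$$\rho(G)=\max_{\emptyset\ne S\subseteq V(G)}\frac{|S|}{\alpha(G[S])}.$$
Thus $\rho(G)\le\chi_f(G)\le\chi(G)$. In the other direction, removing a largest independent set $t$ times from an $n$-vertex graph leaves at most $ne^{-t/\rho(G)}$ vertices, and so
\begin{equation}\label{eq-greedy}
\chi_f(G)\le\chi(G)\le\rho(G)\log n+1
\end{equation}
(logarithms are natural unless a base is shown).

Harris~\cite{harris} conjectured that $\chi_f(G)=O(\rho(G))$. This was refuted by Blumenthal et al.~\cite{blum}, and by Dvo\v{r}\'ak, Ossona de Mendez and Wu~\cite{dow}, who found graphs with $\rho(G)\le 18$ and $\chi_f(G)=\Omega(\log\log n)$. Their result has since been strengthened in two directions.

The first concerns the constant $18$. Steiner~\cite{steiner} lowered it to $4+\eps$, for graphs with $\chi_f(G)=\Omega(\log\log n/\log\log\log n)$, and remarked that his method also gives $3+\eps$. Rigaud and Walczak announced the value $3$. Davies, Hatzel and Yepremyan announced $2+\eps$, which answers a question of Walczak; we know these two results only from the accounts in~\cite{bint,steiner}. One cannot go further, since a graph of Hall ratio at most $2$ has no odd cycle.

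The second concerns the number of vertices. Steiner~\cite{steiner} constructed graphs with $\chi_f(G)=\Omega(\log n/\log\log n)$ and $\rho(G)=O((\log\log n)^2)$. For graphs of bounded Hall ratio, we are not aware of any lower bound of larger order than $\log\log n$.

We show that the best possible bounds in both directions are attained by the same graphs.

\begin{theorem}\label{thm-main}
For every $\eps>0$ there exists $c>0$ such that for every positive integer $n$, some $n$-vertex graph has Hall ratio at most $2+\eps$ and fractional chromatic number at least $c\log n$.
\end{theorem}

Let $g(n)$ be the maximum of $\chi_f(G)/\rho(G)$ over $n$-vertex graphs. Determining $g$ is Problem~4 of~\cite{dow}, and Steiner's graphs give $g(n)=\Omega(\log n/(\log\log n)^3)$. Theorem~\ref{thm-main} and (\ref{eq-greedy}) show that $g(n)=\Theta(\log n)$. By a separate construction, in which the Hall ratio grows with $n$, we find the constant.

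\begin{theorem}\label{thm-ratio}
$g(n)=(1+o(1))\log n$.
\end{theorem}

The value of $c$ that comes out of our proof of Theorem~\ref{thm-main} is very small, and we leave its correct size open.

\begin{problem}
How does the best constant $c$ in Theorem~\ref{thm-main} behave as $\eps\to0$?
\end{problem}

Section~\ref{sec-lifts} develops the lifts that we need. In Section~\ref{sec-fr} we define the graphs for Theorem~\ref{thm-main} and bound their fractional chromatic number, and in Section~\ref{sec-hr} we bound their Hall ratio. Theorem~\ref{thm-ratio} is proved in Section~\ref{sec-ratio}, which is independent of the others.

\section{Towers of lifts}\label{sec-lifts}

The \emph{density} of a set $A$ in a finite set $X$ is $|A\cap X|/|X|$. A graph is \emph{$\Delta$-degenerate} if each of its non-null subgraphs has a vertex of degree at most $\Delta$; such a graph has an orientation with all outdegrees at most $\Delta$. We use Chernoff's inequalities~\cite[Section~2.1]{jlr}: if $Z$ has mean $\mu$ and is hypergeometric or a sum of independent $[0,1]$-valued variables, then for $s>0$,
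$$\Prob[Z\ge\mu+s]\le e^{-s^2/(2\mu+s)},\qquad \Prob[Z\le\mu-s]\le e^{-s^2/(2\mu)},$$
and $\Prob[Z\ge s]\le e^{-\mu}(e\mu/s)^s$ if $s\ge\mu$.

Throughout this section, $D$ is a sufficiently large integer, $L=\log D$ and $\Lambda=D^4$. A \emph{lift} of a graph $H$ is specified by a permutation $\sigma_{xy}$ of $[\Lambda]$ for each ordered pair of adjacent vertices, with $\sigma_{yx}=\sigma_{xy}^{-1}$. Its vertex set is $V(H)\times[\Lambda]$, and its edges join $(x,a)$ to $(y,\sigma_{xy}(a))$. We let $\sigma_{xy}$ act on $\mathbb{R}^\Lambda$ by moving the entry in place $a$ to place $\sigma_{xy}(a)$.

Given vectors $f_x\in\mathbb{R}^\Lambda$ for $x\in V(H)$, an edge $xy$ is \emph{$\eta$-aligned} if $|\langle\sigma_{xy}f_x,f_y\rangle|>\eta\|f_x\|\|f_y\|$. The lift is \emph{good} if for both $\eta\in\{1/2,D^{-1/5}\}$ and every choice of vectors $f_x$, each with sum of entries $0$, the $\eta$-aligned edges form an $(L^5/\eta^3)$-degenerate graph. The following proof borrows from Bilu and Linial~\cite{bl} the idea of controlling discrepancies in a random lift by the local lemma.

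\begin{lemma}\label{lemma-good}
Every graph $H$ of maximum degree at most $D$ has a good lift.
\end{lemma}
\begin{proof}
Choose the permutations uniformly at random, independently for distinct edges. For non-empty $T,T'\subseteq[\Lambda]$, let
$$\kappa_{xy}(T,T')=\frac{\bigl||\sigma_{xy}(T)\cap T'|-|T||T'|/\Lambda\bigr|}{\sqrt{|T||T'|}}\le 1.$$
For either value of $\eta$, let $\xi=\eta/(18L)$, so that $\xi^2\ge 2/D$. Let $t\le t'$ be the sizes of the two sets. The size $Z$ of the intersection is hypergeometric with mean $\mu=tt'/\Lambda$ and variance at most $\mu$. By Chebyshev's inequality, $\kappa_{xy}(T,T')\ge\xi$ has probability at most $1/(\xi^2\Lambda)\le D^{-3}/2$. As $|Z-\mu|\le t$, this event is only possible if $\xi^2t'\le t$. In that case $s=\xi\sqrt{tt'}$ satisfies $\min(s,s^2/\mu)\ge\xi^2t'$, and the probability is at most $2e^{-\xi^2t'/3}$. The geometric mean of the two bounds gives
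$$\Prob[\kappa_{xy}(T,T')\ge\xi]\le D^{-3/2}e^{-\xi^2(|T|+|T'|)/12}.$$

Call a connected subgraph $F\subseteq H$ \emph{bad} if for one of the two values of $\xi$, it has minimum degree at least $96L/\xi^2$ and there are non-empty sets $T_x$ with $\kappa_{xy}(T_x,T_y)\ge\xi$ for all $xy\in E(F)$. If $F$ has $m\ge1$ edges, it is bad with probability at most
$$2D^{-3m/2}\prod_{x\in V(F)}\ \sum_{\emptyset\ne T\subseteq[\Lambda]}\Lambda^{-2|T|}\le 2D^{-3m/2}\le(36D)^{-m}.$$
This event depends only on the permutations on the edges of $F$. Each edge lies in at most $(6D)^m$ connected subgraphs with $m$ edges. Hence, the numbers $p_F=(24D)^{-|E(F)|}$ sum to at most $1/3$ over the subgraphs containing a given edge. Since $p_F(2/3)^m=(36D)^{-m}$, the Lov\'asz local lemma gives a lift with no bad subgraph.

We claim that this lift is good. A non-negative vector with entries $h_1\ge\dots\ge h_\Lambda$ is a combination of the unit vectors $1_{[i]}/\sqrt i$ with non-negative coefficients summing to $\sum_i h_i(\sqrt i-\sqrt{i-1})\le\|h\|\sqrt{1+\log\Lambda}$. Treating the positive and negative parts separately, we can thus write every unit vector as $\sum_T\beta_T1_T/\sqrt{|T|}$ with $\sum_T|\beta_T|\le3\sqrt L$.

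Suppose that the $\eta$-aligned edges for some zero-sum vectors $f_x$ contain a graph $F$ of minimum degree greater than $L^5/\eta^3$. We can assume that $\|f_x\|=1$ for $x\in V(F)$. Expand each $f_x$ as above and choose $T_x$ independently, with probabilities proportional to $|\beta_T|$. Since $f_x$ has sum $0$, its expansion remains valid with $1_T$ replaced by $1_T-|T|/\Lambda$. Therefore, for $xy\in E(F)$,
$$\eta<|\langle\sigma_{xy}f_x,f_y\rangle|\le 9L\,\E[\kappa_{xy}(T_x,T_y)],$$
and so $\kappa_{xy}(T_x,T_y)\ge\xi$ with probability at least $\xi$. For some choice of the sets, this inequality holds on at least $\xi|E(F)|\ge(96L/\xi^2)|V(F)|$ edges. These edges contain a bad subgraph, which is a contradiction.
\end{proof}

A \emph{tower} is a sequence $H_0,H_1,\ldots$ of graphs of maximum degree at most $D$, each a good lift of the previous one. Thus $V(H_t)=V(H_0)\times[\Lambda]^t$. For $i\le t$, deleting the last $t-i$ coordinates defines the \emph{projection} $H_t\to H_i$. It is a homomorphism and it is injective on each neighborhood. We show that two properties of $H_0$ pass to $H_t$, with a loss that does not depend on $t$.

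\begin{lemma}\label{lemma-mix}
Let $H_0,H_1,\ldots$ be a tower, let $F$ be a spanning subgraph of $H_0$, and let $A,A'\subseteq V(H_t)$. For $x\in V(H_0)$, let $h(x)$ and $h'(x)$ be the densities of $A$ and $A'$ in $\{x\}\times[\Lambda]^t$. If
$$\sum_{(x,y):\,xy\in E(F)}h(x)h'(y)>L^3D^{4/5}|V(H_0)|,$$
then some edge between $A$ and $A'$ projects to an edge of $F$.
\end{lemma}
\begin{proof}
Let $F_i$ consist of the edges of $H_i$ that project to $F$. The adjacency operator of $F_i$ preserves the space of functions that are constant on each set $\{x\}\times[\Lambda]$ with $x\in V(H_{i-1})$, and it acts there as the adjacency operator of $F_{i-1}$. An element of the orthogonal complement is a family of zero-sum vectors $f_x$, and the quadratic form at this element is $2\sum_{xy\in E(F_{i-1})}\langle\sigma_{xy}f_x,f_y\rangle$.

Let $\eta=D^{-1/5}$ and $\Delta=L^5/\eta^3$. The edges that are not $\eta$-aligned contribute at most $\eta D\sum_x\|f_x\|^2$ in absolute value. Orient the others with outdegrees at most $\Delta$. For an edge directed from $x$ to $y$, use
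$$2\|f_x\|\|f_y\|\le\sqrt{D/\Delta}\,\|f_x\|^2+\sqrt{\Delta/D}\,\|f_y\|^2.$$
It follows that the operator has norm at most $\eta D+2\sqrt{\Delta D}\le L^3D^{4/5}$ on the complement. By induction, the same bound holds for $F_t$ on the orthogonal complement of the functions that depend only on the projection to $H_0$. Decomposing $1_A$ and $1_{A'}$ accordingly, we find that the number of pairs in $A\times A'$ adjacent in $F_t$ is at least $\Lambda^t\sum h(x)h'(y)-L^3D^{4/5}|V(H_t)|>0$.
\end{proof}

For the second property, we use the entropy $\HH$ and two inequalities for probability vectors $\mu,\nu\in\mathbb{R}^\Lambda$. The first is the standard bound $\mathrm{KL}(\nu\|\mu)\ge\|\sqrt\nu-\sqrt\mu\|^2$ on the relative entropy. The second is the logarithmic Sobolev inequality of Diaconis and Saloff-Coste~\cite[Theorem~A.1]{dsc}: if $f$ is the orthogonal projection of $\sqrt\mu$ to the zero-sum vectors, then
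\begin{equation}\label{eq-ls}
\log\Lambda-\HH(\mu)\le\frac{\log(\Lambda-1)}{1-2/\Lambda}\|f\|^2\le 8L\|f\|^2.
\end{equation}

\begin{lemma}\label{lemma-sparse}
Let $H_0,H_1,\ldots$ be a tower and let $\Delta\ge8L^5$. If every set of density at most $p$ in $V(H_0)$ induces a $\Delta$-degenerate graph, then every set of density at most $pe^{-200L^2}$ in $V(H_t)$ induces a $7\Delta$-degenerate graph.
\end{lemma}
\begin{proof}
Suppose that $F\subseteq H_t$ has minimum degree greater than $7\Delta$ and that $V(F)$ has density at most $pe^{-200L^2}$. Let $(u,v)$ be a uniformly random ordered pair of vertices adjacent in $F$, and let $(u_i,v_i)$ be its projection to $H_i$. Distinct neighbors of $u$ have distinct projections, so $\Prob[v_i=y\mid u_i=x]\le1/(7\Delta)$. Hence, for every oriented subgraph of $H_i$ with outdegrees at most $\Delta$ and every $\varphi:V(H_i)\to[0,\infty)$,
\begin{equation}\label{eq-orient}
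\sum_{x\to y}\Prob\bigl[\{u_i,v_i\}=\{x,y\}\bigr]\varphi(x)\le\tfrac27\,\E[\varphi(u_i)].
\end{equation}

Fix $i\in\{1,\ldots,t\}$ and write $u_i=(u_{i-1},a)$. Let $\mu_x$ be the distribution of $a$ given $u_{i-1}=x$, and let $\nu_{xy}$ be its distribution given $(u_{i-1},v_{i-1})=(x,y)$. As $(u,v)$ and $(v,u)$ are equally distributed, $\nu_{yx}=\sigma_{xy}\nu_{xy}$. Let $f_x$ be the projection of $\sqrt{\mu_x}$ to the zero-sum vectors, with $f_x=0$ if $x$ has probability $0$. Below, expectations are over $(x,y)=(u_{i-1},v_{i-1})$.

Given $u_i$, each of $v_i$ and $v_{i-1}$ determines the other. Therefore the quantity $J_i=\HH(v_{i-1}\mid u_{i-1})-\HH(v_i\mid u_i)$ is the mutual information of $a$ and $v_{i-1}$ given $u_{i-1}$, that is, $J_i=\E[\mathrm{KL}(\nu_{xy}\|\mu_x)]$. Since
$$\|\sigma_{xy}f_x-f_y\|\le\|\sqrt{\mu_x}-\sqrt{\nu_{xy}}\|+\|\sqrt{\nu_{yx}}-\sqrt{\mu_y}\|,$$
we get $\E\|\sigma_{xy}f_x-f_y\|^2\le4J_i$.

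On the other hand, an edge that is not $\frac12$-aligned satisfies $\|\sigma_{xy}f_x-f_y\|^2\ge\frac12(\|f_x\|^2+\|f_y\|^2)$. Orient the $\frac12$-aligned edges with outdegrees at most $\Delta$. For such an edge directed from $x$ to $y$,
$$\|\sigma_{xy}f_x-f_y\|^2\ge(\|f_y\|-\|f_x\|)^2\ge\tfrac12(\|f_x\|^2+\|f_y\|^2)-\tfrac32\|f_x\|^2.$$
By (\ref{eq-orient}), $\E\|\sigma_{xy}f_x-f_y\|^2\ge\frac47\E\|f_x\|^2$. Thus $\E\|f_x\|^2\le 8J_i$, and (\ref{eq-ls}) gives $\log\Lambda-\HH(u_i\mid u_{i-1})\le64LJ_i$. The sum of the $J_i$ telescopes, and so
$$t\log\Lambda-\HH(u\mid u_0)\le64L\,\HH(v_0\mid u_0)\le64L^2.$$

Let $U$ be the set of values $x$ of $u_0$ with $t\log\Lambda-\HH(u\mid u_0=x)\le192L^2$. By Markov's inequality, $\Prob[u_0\in U]\ge2/3$, and hence $\Prob[u_0,v_0\in U]\ge1/3$. At least $\Lambda^te^{-192L^2}$ vertices of $F$ project to each vertex of $U$, so $U$ has density at most $p$. Then $H_0[U]$ is $\Delta$-degenerate, and (\ref{eq-orient}) with $\varphi=1$ gives $\Prob[u_0,v_0\in U]\le2/7$, a contradiction.
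\end{proof}

It remains to choose $H_0$. We obtain it by sampling from a given distribution of edges, as is usual in constructions of integrality gaps such as~\cite{fs}.

\begin{lemma}\label{lemma-tower}
Let $(x,y)$ be a random pair of elements of a finite set $\Omega$, such that $x$ is uniform, $(y,x)$ has the same distribution as $(x,y)$, and
$$\E[f(x)f(y)]\le(\E f)^{1+1/L}\quad\text{for all }f:\Omega\to[0,1].$$
For every integer $M\ge\max(D,|\Omega|)$, there is a tower with $V(H_0)=\Omega\times[M]$ that has the following properties for all $t$. Here the \emph{label} of a vertex is its coordinate in $\Omega$.
\begin{enumerate}[(a)]
\item Every set of density at most $e^{-202L^2}$ in $V(H_t)$ induces an $L^6$-degenerate graph.
\item Let $\PP\subseteq\Omega^2$ be symmetric, let $A,A'\subseteq V(H_t)$, and let $f(z)$ and $f'(z)$ be the densities of $A$ and $A'$ among the vertices with label $z$. If $\E[f(x)f'(y)1_\PP(x,y)]\ge D^{-1/6}$, then some edge between $A$ and $A'$ has its pair of labels in $\PP$.
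\end{enumerate}
\end{lemma}
\begin{proof}
Let $N=|\Omega|M$. Join each two distinct vertices, with labels $z$ and $z'$ say, independently with probability $\frac{D}{2M}\Prob[y=z'\mid x=z]$. Each expected degree is at most $D/2$.

A set of size $s=pN$ with $p\le e^{-2L^2}$ spans in expectation at most $\frac14DNp^{1+1/L}\le\frac14p^{1/(2L)}s$ edges. Thus it spans at least $8Ls$ edges with probability at most $p^{4s}$. There are at most $(e/p)^s$ such sets, and $(ep^3)^s\le10^{-s}$. So with probability at least $8/9$, all sets of density at most $e^{-2L^2}$ induce $16L$-degenerate graphs.

For $t=0$ and $\PP,A,A'$ as in (b), let $Z$ count the adjacent pairs in $A\times A'$ whose labels form a pair in $\PP$. This is a sum of independent variables with values in $\{0,1,2\}$. Its mean is at most $DN/2$ and at least $\frac12DN\,\E[f(x)f'(y)1_\PP(x,y)]-N$. It falls $3\sqrt DN$ below its mean with probability at most $e^{-9N/2}$. As $|\Omega|^2\le N$, there are at most $8^N$ triples $(\PP,A,A')$, so with probability at least $9/10$ this happens for none of them. Finally, the expected number of edges incident with vertices of degree greater than $D$ is at most $DNe^{-D/6}$, so with probability at least $9/10$ there are at most $N$ such edges.

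Fix an outcome with all three properties, and delete these last edges to obtain $H_0$. For all $\PP,A,A'$, we now have
$$Z\ge\tfrac12DN\,\E[f(x)f'(y)1_\PP(x,y)]-4\sqrt DN.$$
By averaging over independent random sets, this inequality extends from the indicator functions of $A$ and $A'$ to all pairs of functions $V(H_0)\to[0,1]$. Extend $H_0$ to a tower by Lemma~\ref{lemma-good}. Then (a) follows from Lemma~\ref{lemma-sparse} with $\Delta=8L^5$, and (b) follows from Lemma~\ref{lemma-mix}, because $\frac12D^{5/6}-4\sqrt D>L^3D^{4/5}$.
\end{proof}

\section{Fractional chromatic number}\label{sec-fr}

We first describe the idea of the construction. Graphs whose vertices lie in levels of very different sizes go back to Pyber, R\"odl and Szemer\'edi~\cite{prs}. They were used to obtain large fractional chromatic number in~\cite{dow,jss,steiner}. As in~\cite{steiner}, the sizes of our levels grow geometrically and each level has total weight $1$. A set $S$ of vertices then determines a position $m$ at which the levels have roughly $|S|$ vertices, and the much smaller levels can be ignored when we look for an independent set in $S$.

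Our edges come in several types. Those of type $r$ rule out independent sets that have density $2^{-r}$ in many levels. Each vertex carries a vector $z_m$ for each position $m$, and adjacent vertices carry nearly antipodal vectors, as in Borsuk graphs. The vector $z_m$ will define a random bipartition of $S$. An edge whose lower end is close to position $m$ is required to respect this bipartition always. The other edges respect it only with high probability, but they project to a sparse part of a tower, and so their failures can be repaired cheaply. Storing unrelated vectors for all positions would make the graph too large. Instead, we arrange the positions in a square and let $z_m$ be the sum of a row vector and a column vector. Any three of these sums are still independent, which is enough.

Fix $0<\eps<1/10$, let $s=\lceil(64/\eps)^2\rceil$, and let $q\ge32s/\eps$ be an even integer. Let $r_0$ be sufficiently large in terms of these constants, and let $P$ be an even integer that is sufficiently large in terms of $r_0$. Set
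$$k=P^2,\qquad R=\lceil\log_2k\rceil,\qquad d=R^4,\qquad M=2^k.$$
A \emph{type} is an integer $r$ with $r_0\le r\le R$. For a type $r$, let $w_r=r^{11}$ and $D_r=2^{r^5}$.

A \emph{label} $x$ consists of \emph{row vectors} $x_0,\ldots,x_{P-1}$ and \emph{column vectors} $x'_0,\ldots,x'_{P-1}$, all in $\ZZ_q^d$. The labels form an abelian group $\Omega$ of order $q^{2Pd}\le M$. A \emph{position} is an integer $m=aP+b$ with $0\le a,b<P$. Its \emph{row} is $a$, its \emph{column} is $b$, and we define
$$z_m(x)=x_a+x'_b.$$
Let $\omega$ be the label whose row vectors have all entries $q/2$ and whose column vectors are zero. A coordinate $c\in[d]$ is \emph{faulty} for $z,z'\in\ZZ_q^d$ if $z(c)-z'(c)\notin\{q/2-4,\ldots,q/2+4\}$.

We need two known inequalities. Let $\tau$ be the random label whose $2Pd$ entries are independent and uniform in $\{-1,0,1\}$, and let $Tf(x)=\E[f(x+\tau)]$. There is $\lambda<1$, depending only on $q$, such that $T$ multiplies each character of $\Omega$ involving exactly $j$ entries by a factor of absolute value at most $\lambda^j$. The hypercontractivity theorem for product spaces~\cite[Chapter~10]{od} therefore gives $\|Tf\|_2\le\|f\|_p$ for some $p\in(1,2)$ depending only on $q$. With $\gamma=2/p-1\in(0,1)$, we obtain
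\begin{equation}\label{eq-hyper}
\E[(Tf)^2]\le(\E f)^{1+\gamma}\quad\text{for all }f:\Omega\to[0,1].
\end{equation}
The second is a consequence of the reverse hypercontractive inequality of Mossel, Oleszkiewicz and Sen~\cite{mos}. Let $x$ be uniform in a Cartesian power of a finite set, and let $x'$ arise from $x$ by resampling each coordinate independently with probability $\theta>0$. If $A$ and $A'$ have density at least $\beta$, then
\begin{equation}\label{eq-rev}
\Prob[x\in A,\ x'\in A']\ge\beta^{4/\theta}.
\end{equation}

Consider a type $r$. Partition $[d]$ into $r^4$ non-empty \emph{classes}, each of size at most $2d/r^4$. For a residue $o$ modulo $w_r$, cut the list of columns $0,\ldots,P-1$ after each column congruent to $o$, and call the pieces \emph{$o$-blocks}. For a class $C$, let $\Gamma_{o,C}$ be the group of labels such that all $2P$ vectors are constant on $C$ and zero outside $C$, and columns in the same $o$-block have the same vector. Let $\Gamma_o=\bigoplus_C\Gamma_{o,C}$, and note that $\omega\in\Gamma_o$.

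Choose independently a uniform label $x$, a uniform residue $o$, two copies $\tau,\tau'$ of the random label above, and a set $\Sigma$ containing each class independently with probability $1/r$. Then choose $\zeta$ uniformly in $\bigoplus_{C\in\Sigma}\Gamma_{o,C}$, and let
\begin{equation}\label{eq-pair}
y=x+\tau+\omega+\zeta+\tau'.
\end{equation}
The difference $y-x$ is independent of $x$, and its distribution is invariant under negation. The label $\tilde x=x+\tau$ is uniform and independent of $(\tau,\tau',o,\Sigma,\zeta)$. Hence, by the Cauchy--Schwarz inequality and (\ref{eq-hyper}),
$$\E[f(x)f(y)]=\E[Tf(\tilde x)\,Tf(\tilde x+\omega+\zeta)]\le(\E f)^{1+\gamma}$$
for $f:\Omega\to[0,1]$. As $\gamma\ge1/\log D_r$, Lemma~\ref{lemma-tower} applies with $D=D_r$ and gives a tower $H^r_0,H^r_1,\ldots$. We identify $V(H^r_t)$ with $\Omega\times[M]\times\{0,1\}^{4r^5t}$.

We can now define the graph $G$. A \emph{level} is a position whose column is at least $P/2$. The vertex set of $G$ is the disjoint union, over all levels $j$, of the sets
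$$B_j=\Omega\times[M]\times\{0,1\}^j.$$
Thus $|V(G)|\le8^k$. If $4r^5t\le j$, a vertex of $B_j$ \emph{projects} to $H^r_t$ by keeping only its first $4r^5t$ bits. The \emph{$r$-window} of a level $j$ is the set of positions $j-w_r+1,\ldots,j$. As $w_r\le P/2$, these positions lie in one row, and their columns form an $o$-block, where $o$ is the residue of the column of $j$. Let $\PP_{r,j}$ be the symmetric set of pairs of labels $(x,y)$ such that
\begin{itemize}
\item for every position $m$, at most $4d/r$ coordinates are faulty for $z_m(x)$ and $z_m(y)$, and
\item for every $m$ in the $r$-window of $j$, no coordinate is faulty for $z_m(x)$ and $z_m(y)$.
\end{itemize}
For levels $j<i$, vertices $u\in B_j$ and $v\in B_i$ are joined by an \emph{edge of type $r$} if their pair of labels is in $\PP_{r,j}$ and their projections to $H^r_{\lfloor j/(4r^5)\rfloor}$ are adjacent. The edges of $G$ are the pairs that form an edge of at least one type.

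\begin{lemma}\label{lemma-levels}
Let $I$ be an independent set in $G$, let $r$ be a type, and let $\delta=2^{-r}$ and $N=\lceil\delta^{\gamma/2-1}\rceil$. Then $I$ has density at least $\delta$ in fewer than $w_rN$ of the sets $B_j$.
\end{lemma}
\begin{proof}
Otherwise, there is a set $J$ of $N$ such levels whose columns all have the same residue $o_0$ modulo $w_r$. Write $\Gamma=\Gamma_{o_0}$. For $j\in J$, let $f_j(x)$ be the density of $I$ among the vertices of $B_j$ with label $x$, and let $U_j=\{x:Tf_j(x)\ge\delta^2\}$. Denote density in $\Omega$ by $\mu$. By (\ref{eq-hyper}),
$$\tfrac12\E f_j\le\E f_j-\delta^2\le\E[1_{U_j}Tf_j]\le\mu(U_j)^{1/2}(\E f_j)^{(1+\gamma)/2},$$
and thus
\begin{equation}\label{eq-grow}
\mu(U_j)\ge\delta^{1-\gamma}/4.
\end{equation}
We will show that the sets $U_j$ are nevertheless small on average.

Let $K_j=\{\zeta\in\Gamma:z_j(\zeta)=0\}$, which is the direct sum of the isomorphic groups $K_j\cap\Gamma_{o_0,C}$. Call the cosets of $K_j$ in $\Omega$ \emph{$j$-slices}, and let $E_j$ be the union of the $j$-slices in which $U_j$ has density at least $\delta^2$. For $j<i$ in $J$, let $E_{j,i}$ be the union of the $j$-slices $Q\subseteq E_j$ such that $U_i$ has density at least $\delta^2$ in $Q+\omega$. We claim that $\mu(E_{j,i})<\delta^2$.

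Apply Lemma~\ref{lemma-tower}(b) to the projections of $I\cap B_j$ and $I\cap B_i$ to $H^r_{\lfloor j/(4r^5)\rfloor}$. Their densities among the vertices with a given label are at least the values of $f_j$ and $f_i$, respectively. Since $I$ is independent, the pair (\ref{eq-pair}) satisfies
\begin{equation}\label{eq-noedge}
\E[f_j(x)f_i(y)1_{\PP_{r,j}}(x,y)]<D_r^{-1/6}=2^{-r^5/6}.
\end{equation}
Consider the event that $o=o_0$, $|\Sigma|\le2r^3$ and $\zeta\in K_j$. At any position $m$, the entries of $z_m(\tau+\tau')$ lie in $\{-4,\ldots,4\}$, so a coordinate can be faulty only if $z_m(\zeta)$ is non-zero there. Hence, this event implies $(x,y)\in\PP_{r,j}$.

Given $o=o_0$ and $\Sigma$, we have $\zeta\in K_j$ with probability $q^{-|\Sigma|}\ge q^{-r^4}$. Conditioned on this, adding $\zeta$ to a point of a $j$-slice resamples exactly its components indexed by $\Sigma$. Moreover, $\Prob[|\Sigma|>2r^3]\le e^{-r^3/3}$. We average over $\tau$ and $\tau'$, and apply (\ref{eq-rev}) to the sets $U_j$ and $U_i-\omega$ within each slice contained in $E_{j,i}$. This shows that the left-hand side of (\ref{eq-noedge}) is at least
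$$\delta^4\cdot w_r^{-1}q^{-r^4}\cdot\mu(E_{j,i})\cdot\bigl(\delta^{8r}-e^{-r^3/3}\bigr).$$
For $\mu(E_{j,i})\ge\delta^2$, this exceeds $2^{-r^5/6}$, since $r\ge r_0$. The claim follows.

By the claim, $\mu(U_i\cap(E_j+\omega))\le2\delta^2$ for $j<i$. We also have $\mu(U_i\setminus E_i)\le\delta^2$. Let $E'_i$ be obtained from $E_i$ by removing the sets $E_j+\omega$ for all $j<i$ in $J$. As $N\le1/\delta$,
\begin{equation}\label{eq-pack}
\sum_{i\in J}\mu(U_i)\le\sum_{i\in J}\mu(E'_i)+2N^2\delta^2\le\sum_{i\in J}\mu(E'_i)+2.
\end{equation}

Fix a coset $x_*+\Gamma$, and let $x=x_*+\zeta$ with $\zeta$ now uniform in $\Gamma$. Whether $x$ lies in $E_j$, or in $E_j+\omega$, depends only on $z_j(\zeta)$, and the two events have the same probability $p_j$. The label $\zeta$ is given by independent uniform elements of $\ZZ_q^{r^4}$, one for each row and one for each $o_0$-block. The vector $z_j(\zeta)$ is the sum of those for the row and the block of $j$. Distinct levels in $J$ give distinct pairs of a row and a block, and any three edges of a bipartite graph form a forest. Hence, any three of the variables $z_j(\zeta)$ are independent.

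In particular, conditioned on $x\in E_i$, the events $x\in E_j+\omega$ with $j<i$ are pairwise independent. Let $S_i=\sum_{j<i}p_j$. By the second moment method, at least one of these events occurs with probability at least $S_i/(1+S_i)$. Therefore,
$$\sum_{i\in J}\Prob[x\in E'_i]\le\sum_{i\in J}\frac{p_i}{1+S_i}\le2\sum_{i\in J}\log\frac{1+S_i+p_i}{1+S_i}\le2\log(1+N).$$
Averaging over the cosets and using (\ref{eq-grow}) and (\ref{eq-pack}), we obtain
$$2^{\gamma r/2}/4\le N\delta^{1-\gamma}/4\le2\log(1+2^r)+2,$$
which is false for $r\ge r_0$.
\end{proof}

\begin{corollary}\label{cor-frac}
There is a constant $C_\eps$ depending only on $\eps$ such that $\chi_f(G)\ge k/C_\eps$.
\end{corollary}
\begin{proof}
Give each vertex of $B_j$ weight $1/|B_j|$, so that the total weight is $k/2$. The weight of an independent set is the sum of its densities in the sets $B_j$. Grouping these densities by powers of $2$ and applying Lemma~\ref{lemma-levels}, we bound this sum by
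$$r_0^{11}2^{r_0}+\sum_{r>r_0}2^{1-r}r^{11}\bigl\lceil2^{(1-\gamma/2)r}\bigr\rceil+k2^{-R}.$$
The series converges, and the last term is at most $1$.
\end{proof}

\section{Hall ratio}\label{sec-hr}

We keep the notation of the previous section. The following lemma provides the random bipartition.

\begin{lemma}\label{lemma-round}
There is a random set $Y\subseteq\ZZ_q^d$ such that each vector lies in $Y$ with probability at least $1/2-\eps$, and for every $\beta\ge0$, any two vectors with at most $\beta d$ faulty coordinates both lie in $Y$ with probability at most $(s\beta)^{32}$.
\end{lemma}
\begin{proof}
Let $h:\ZZ_q\to\{-1,1\}$ be equal to $1$ exactly on $\{0,\ldots,q/2-1\}$. Call a residue \emph{safe} if $h$ is constant on the residues within distance $4$ of it. All but $16$ residues are safe. Choose $c_1,\ldots,c_s\in[d]$ and $e_1,\ldots,e_s\in\ZZ_q$ uniformly and independently. Put $z$ in $Y$ if all the residues $z(c_i)+e_i$ are safe and $\sum_{i=1}^sh(z(c_i)+e_i)\ge32$.

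For fixed $z$, this is a sum of $s$ independent uniform signs, which takes each value with probability at most $1/\sqrt s$. Hence, $z\in Y$ with probability at least $1/2-32/\sqrt s-16s/q\ge1/2-\eps$.

If $z,z'\in Y$, then $h(z(c_i)+e_i)=h(z'(c_i)+e_i)$ for at least $32$ indices $i$. Since the residues are safe, each of the corresponding coordinates $c_i$ is faulty. This has probability at most $\binom{s}{32}\beta^{32}\le(s\beta)^{32}$.
\end{proof}

\begin{lemma}\label{lemma-hall}
Every non-empty set $S\subseteq V(G)$ contains an independent set of size at least $(1/2-3\eps)|S|$.
\end{lemma}
\begin{proof}
For a position $m$, let $n_m=|\Omega|M2^m$. Since $|S|\le2n_{k-1}$, there is a smallest position $m$ with $n_m\ge\eps|S|$. The levels below $m$ have at most $2\eps|S|$ vertices in total. Let $S'$ be the part of $S$ in the remaining levels. For a vertex $v$ with label $x$, whether in $G$ or in a tower, write $z(v)=z_m(x)$.

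For each type $r$, let $t_r=\lfloor(m+w_r)/(4r^5)\rfloor$. Let $S_r$ be the part of $S$ in the levels $j\ge m+w_r$, and let $X_r$ be its projection to $H^r_{t_r}$. The density of $X_r$ is at most
$$\frac{|S|}{n_m2^{w_r-4r^5}}\le\frac{2^{4r^5-r^{11}}}{\eps}\le e^{-202(\log D_r)^2}.$$
Let $F_r$ be the graph on $X_r$ formed by the edges $uv$ of $H^r_{t_r}$ such that at most $4d/r$ coordinates are faulty for $z(u)$ and $z(v)$. By Lemma~\ref{lemma-tower}(a), we can orient $F_r$ with outdegrees at most $r^{30}$.

Choose $Y$ as in Lemma~\ref{lemma-round}, and call an edge $uv$ of $F_r$ \emph{violated} if $z(u),z(v)\in Y$. Let $I$ consist of the vertices $v\in S'$ such that $z(v)\in Y$ and there is no type $r$ for which $v\in S_r$ and the projection of $v$ is the tail of a violated edge of $F_r$. Each vertex of $S'$ lies in $I$ with probability at least
$$\frac12-\eps-\sum_{r\ge r_0}r^{30}(4s/r)^{32}\ge\frac12-2\eps.$$
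Thus $\E|I|\ge(1-2\eps)(1/2-2\eps)|S|\ge(1/2-3\eps)|S|$.

It remains to check that $I$ is independent. Consider an edge of type $r$ between vertices $u\in B_j$ and $v\in B_i$ of $S'$, where $m\le j<i$. If $j<m+w_r$, then $m$ lies in the $r$-window of $j$. No coordinate is then faulty for $z(u)$ and $z(v)$, so these vectors are never both in $Y$. If $j\ge m+w_r$, then $u,v\in S_r$ and $\lfloor j/(4r^5)\rfloor\ge t_r$, so $uv$ projects to an edge of $F_r$. If $z(u),z(v)\in Y$, then this edge is violated, and the vertex projecting to its tail is not in $I$.
\end{proof}

The first main result follows.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
For large $n$, take the largest even $P$ with $8^{P^2}\le n$, and add isolated vertices to $G$ until it has $n$ vertices. This changes neither parameter. We have $\rho(G)\le2/(1-6\eps)$ by Lemma~\ref{lemma-hall}, and $\chi_f(G)\ge P^2/C_\eps\ge(\log n)/(3C_\eps)$ by Corollary~\ref{cor-frac}. Since $\eps$ can be arbitrarily small, this proves the theorem for large $n$. The remaining values of $n$ are covered by edgeless graphs once $c$ is small enough.
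\end{proof}

\section{The largest ratio}\label{sec-ratio}

Like Blumenthal et al.~\cite{blum}, we take the complete join of graphs of different sizes. To obtain the constant $1$, we need their sizes to grow slowly. We also need each of them to have the property that a slight decrease of the independence number forces the loss of almost all vertices.

We use the theorem of Pippenger and Spencer~\cite{ps}, in the form given by Kahn~\cite{kahn}. For fixed $u$, the edges of a $u$-uniform hypergraph with degrees at most $\Delta$ and codegrees $o(\Delta)$ can be partitioned into $(1+o(1))\Delta$ matchings.

\begin{lemma}\label{lemma-steep}
Let $0<\eta<1/10$, let $r$ be a sufficiently large integer, and let $M$ be an integer with $r\le M\le\exp(r^{1/20})$. There is a graph with $rM$ vertices and independence number at most $(1+\eta)M$ such that for every positive integer $a\le(1-\eta)M$, every set of more than $\eta ra^2/M+r^{0.9}a$ vertices contains an independent set of size greater than $a$.
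\end{lemma}
\begin{proof}
The function $\psi(x)=\log(1/x)-1+x$ is positive and decreasing on $(0,1)$. Choose $c>0$ such that $\psi(x)\ge c\log(4e/(\eta x^2))$ for $0<x\le1-\eta/2$. Let
$$h=\lceil40/(c\eta)\rceil,\qquad u=\lceil40h/\eta\rceil,\qquad Q=\lceil r^{3/(\eta u)}\rceil.$$
Note that $Q^h\le r^{0.1}$. Asymptotic notation in this proof refers to $r\to\infty$ with $\eta$ fixed.

Take $u$ groups of $M$ \emph{cells} each. In every group, each of the $rM$ vertices independently \emph{occupies} a uniformly random cell and gives it a uniformly random value in $[Q]$. Two vertices are adjacent if they give different values to a cell that they both occupy.

A given set of $\lceil(1+\eta)M\rceil$ vertices occupies at most $M$ cells in each group, so it is independent with probability at most $Q^{-\eta uM}\le r^{-3M}$. There are at most $(er)^{2M}$ such sets, so the bound on the independence number holds with probability $1-o(1)$. Two given cells are both occupied by at least $t$ common vertices with probability at most $1/t!$. Hence, with probability $1-o(1)$, no two cells have more than $r^{0.1}$ vertices in common.

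Let $a$ be as in the statement, and let $S$ be a set of $s>\eta ra^2/M+r^{0.9}a$ vertices. Set $\ell=(1-\eta/2)s/a\ge r^{0.9}/2$. Call a cell \emph{heavy} if at least $\ell$ vertices of $S$ occupy it, and \emph{light} otherwise. We claim that with probability $1-o(1)$, for all such $a$ and $S$, there are at most $4s/c$ incidences between $S$ and the heavy cells.

Fix $a$, $s$ and a number $b\ge1$ of heavy cells. Let $x=a/((1-\eta/2)M)\le1-\eta/2$, $\lambda=\log(4e/(\eta x^2))\ge1$ and $W=\max(\ell b,4s/c)$. The number of incidences between given $s$ vertices and given $b$ cells is a sum of independent Bernoulli variables with mean $sb/M=x\ell b\le xW$. It is therefore at least $W$ with probability at most $e^{-\psi(x)W}\le e^{-c\lambda W}$. Since $s\ge\eta rMx^2/4$, the vertices can be chosen in at most $(erM/s)^s\le e^{\lambda s}$ ways. The cells can be chosen in at most $(uM)^{W/\ell}\le e^{cW/2}$ ways. The product of these three bounds is at most $e^{-s}\le\exp(-r^{0.9})$, and summing over the at most $urM^3$ triples $(a,s,b)$ proves the claim.

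Fix a graph with all these properties, and consider $a$ and $S$ as above. At least $(1-\eta/10)s$ vertices of $S$ occupy at most $h$ heavy cells. Assign independent uniform values to the heavy cells. A vertex of $S$ that occupies $j\le h$ heavy cells \emph{survives} if it agrees with the assigned values on all of them and also passes an independent test with success probability $Q^{j-h}$. Thus, each such vertex survives with probability $p=Q^{-h}\ge r^{-0.1}$.

Vertices with no common heavy cell survive independently of each other. Consequently, the number of survivors in a light cell has mean at most $p\ell$ and variance at most $p\ell(1+hr^{0.1})$. By Chebyshev's inequality, it exceeds $\Delta=(1+\eta/10)p\ell$ with probability $O(r^{-0.7})$. Discard the survivors in all light cells where this happens. Their expected number is $O(sr^{-0.7})=o(ps)$, so for some outcome at least $(1-\eta/10-o(1))ps$ survivors remain.

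Regard each remaining survivor as a hyperedge consisting of its light cells, padded to size $u$ with private dummy cells. This hypergraph has degrees at most $\Delta$ and codegrees at most $r^{0.1}=o(\Delta)$. It therefore has a matching of size at least
$$\frac{(1-\eta/10-o(1))ps}{(1+o(1))\Delta}>\frac{(1-\eta/2)s}{\ell}=a.$$
The vertices in this matching share no light cell and agree on the heavy cells, so they form an independent set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ratio}]
By (\ref{eq-greedy}), $g(n)\le\log n+1$. For the lower bound, fix $0<\eta<1/10$ and let $n$ be large. Let $r=\lceil(\log n)^{20}\rceil$ and $M_i=\lceil r(1+\eta)^i\rceil$, and let $k$ be the largest integer with $r(M_1+\dots+M_k)\le n$. Then
$$k=(1-o(1))\frac{\log n}{\log(1+\eta)}\ge(1-o(1))\frac{\log n}{\eta}.$$
Let $G_i$ be the graph given by Lemma~\ref{lemma-steep} for $M=M_i$. Let $G$ be obtained from the disjoint union of $G_1,\ldots,G_k$ by adding all edges between different parts. Every independent set lies in one part, so giving the vertices of $G_i$ weight $1/M_i$ shows that $\chi_f(G)\ge kr/(1+\eta)$.

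Let $S\subseteq V(G)$ be non-empty and let $a=\alpha(G[S])$. Applying Lemma~\ref{lemma-steep} to the large parts and summing two geometric series, we obtain
\begin{align*}
|S|&\le\sum_{i:\,(1-\eta)M_i<a}rM_i+\sum_{i:\,(1-\eta)M_i\ge a}\Bigl(\frac{\eta ra^2}{M_i}+r^{0.9}a\Bigr)\\
&\le(1+o(1))\,ra\Bigl(\frac{1+\eta}{\eta(1-\eta)}+1+\eta\Bigr)+kr^{0.9}a\le\frac{(1+5\eta)ra}{\eta}.
\end{align*}
Hence, $\rho(G)\le(1+5\eta)r/\eta$. After adding isolated vertices, we conclude that
$$g(n)\ge\frac{(1-o(1))\log n}{(1+\eta)(1+5\eta)}.$$
As $\eta$ can be arbitrarily small, the theorem follows.
\end{proof}

\end{document}
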